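# Optimal Amplification of the Hofstadter Butterfly

Claude

*Autonomous unpublished manuscript*

*Periodic driving can enlarge the tiny gaps of the Hofstadter butterfly. We determine by how much. At every non-integer flux, the largest quasienergy gap that nearest-neighbor hopping of strength $J$ can give an allowed band of density $\rho\le 1/2$ and Chern number $\sigma$ is of exact order $J\sqrt{\rho/|\sigma|}$. A spatially uniform drive attains this order, whereas a static gap never exceeds $4\pi J\rho/|\sigma|$. For the nested butterflies whose Chern numbers grow by $2+\sqrt3$ per level, the optimal energy scaling ratio is exactly $2+\sqrt3$, compared with the value of about $10$ found numerically without a drive.*

The Hofstadter butterfly [1] is the spectrum of an electron on a square lattice, drawn against the magnetic flux $\phi$ per plaquette. Each gap is a quantum Hall state [2]. Its density $\rho$ and Chern number $\sigma$ obey the Diophantine equation [3]

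$$\rho=\sigma\phi+\tau,\qquad \sigma,\tau\in\mathbb Z. \tag{1}$$

Large Chern numbers occur in the fine structure of the plot, where the gaps are very narrow.

Satija [4] described a nest of butterflies whose Chern numbers grow by $\zeta^{-1}$ per level, with $\zeta=2-\sqrt3$, and found numerically that their energy scale shrinks by a factor of about $10$. She also showed numerically, in the kicked model of Ref. [5], that a drive can bring gaps with $|\sigma|=2,3,4$ into prominence. The scaling of flux and Chern number has since been derived for general nests [6], and the static energy scaling has been studied by renormalization [7]. Large Chern numbers have been found in several driven models [8], and a quenched two-band model supports arbitrarily many chiral edge modes [9]. Onishi and Fu [10] bounded the gap of a static Chern insulator, and geometric bounds for Floquet bands have appeared recently [11]. To our knowledge, none of these works determines how large a gap a drive can give to a prescribed solution of Eq. (1).

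Here we answer this question. Let $\Delta^*$ be the supremum, over all periodic drives with hoppings bounded by $J$, of the gap isolating a band of density $\rho$ and Chern number $\sigma$. Put $r=\min(\rho,1-\rho)$. For every $\phi\notin\mathbb Z$ and every solution of Eq. (1) with $\sigma\neq0$ and $0<\rho<1$, we prove

$$c\,J\sqrt{\frac{r}{|\sigma|}}\ \le\ \Delta^*\ \le\ 2\pi^{3/2}J\sqrt{\frac{r}{|\sigma|}}. \tag{2}$$

The constant $c>0$ depends only on $\phi$, and is uniform when $2\phi$ stays away from the integers. Static gaps obey the lattice form of the Onishi–Fu bound,

$$\Delta_{\rm static}\le 4\pi J\,r/|\sigma|. \tag{3}$$

Thus a drive replaces the small parameter $r/|\sigma|$ by its square root, and can do no better. In particular, at $\phi=p/q$ every member of the family $\sigma_0+nq$ can be realized, with a gap of order $|n|^{-1/2}$.

Our second result concerns a butterfly centered at $\phi_c=p/q$, with $q$ even. Its two wings have Chern numbers $\pm\sigma$, where $\sigma=q/2$, and densities $\frac12\pm\epsilon$, where $\epsilon=\sigma(\phi-\phi_c)$. Let $\Delta^{**}$ be the supremum of the widths to which a drive can open both wings at once, with labels counted from a gap at the edge of the quasienergy zone. For $0<|\epsilon|\le\epsilon_0$,

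$$c\,J\sqrt{|\phi-\phi_c|}\ \le\ \Delta^{**}\le\ 2\pi^{3/2}J\sqrt{|\phi-\phi_c|}. \tag{4}$$

Here $c$ and $\epsilon_0$ are positive and depend only on a positive lower bound for the distance from $4\phi$ to the integers. They do not depend on $q$. The upper bounds in Eqs. (2) and (4) are short, and most of this paper is spent constructing drives that attain them.

The model is that of Ref. [4], with both hoppings complex and periodic in time:

$$H(t)=J_x(t)\,U+J_y(t)\,V+{\rm h.c.},\qquad |J_x|,|J_y|\le J. \tag{5}$$

The magnetic translations satisfy $UV=e^{2\pi i\phi}VU$, and $\hbar=1$. A *band* is a spectral projection $P$ of the one-period propagator $F$ onto an arc whose ends lie in gaps. Its gap $\Delta$ is the smaller of the two angular gap widths, divided by the period $T$.

For $v=(m,n)\in\mathbb Z^2$ put $W_v=e^{-i\pi\phi mn}U^mV^n$, so that $W_uW_v=e^{i\pi\phi\,u\wedge v}W_{u+v}$. Let ${\rm Tr}$ be the trace per site, and define $\partial_jW_v=iv_jW_v$. Then

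$$\rho={\rm Tr}\,P,\qquad \sigma=2\pi i\,{\rm Tr}\,P[\partial_1P,\partial_2P].$$

We use the following standard facts. Both numbers are unchanged by deformations at fixed flux that keep the gaps open. For a smooth Hamiltonian with fixed coefficients in the basis $W_v$, the spectrum is continuous in the flux, and inside a gap Eq. (1) holds with constant $\sigma,\tau$ [12]. At each flux $\theta\in(0,1)$ there is a smooth projection of density $\theta$ and Chern number $1$, the Powers–Rieffel projection [13].

We begin with the upper bounds. Put $D_j=(1-P)(\partial_jP)P$ and $\|D\|_2^2={\rm Tr}\,D^\dagger D$. Then

$$|\sigma|=4\pi\,|{\rm Im\,Tr}\,D_1^\dagger D_2|\le4\pi\|D_1\|_2\|D_2\|_2. \tag{6}$$

Differentiating $[F,P]=0$ gives $FD_j-D_jF=-(1-P)(\partial_jF)P$. Since $\|\partial_jH\|\le2J$, we have $\|\partial_jF\|\le2JT$, so the right side has $2$-norm at most $2JT\sqrt r$. Left and right multiplication by $F$ are commuting unitary maps. On operators of the form $(1-P)XP$ their spectra are at least $2\sin(\Delta T/2)\ge2\Delta T/\pi$ apart. Hence $\|D_j\|_2\le\pi J\sqrt r/\Delta$, and Eq. (6) gives the upper bound in Eq. (2). The band between two wings has density $2|\epsilon|$ and Chern number $\pm2\sigma$, which gives the upper bound in Eq. (4).

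For a static $H$, with $P$ the projection below the gap, the same differentiation gives the sum rule

$$2\Delta\|D_j\|_2^2\le2\,{\rm Tr}\,D_j^\dagger(HD_j-D_jH)={\rm Tr}\,P\,\partial_j^2H\le2Jr .$$

The last step uses ${\rm Tr}\,\partial_j^2H=0$. Equation (3) follows.

We now construct the drives. Set $J=1$, write $\langle t\rangle$ for the distance from $t$ to the integers, and assume $\langle2\phi\rangle\ge\kappa>0$. The flux $\phi=1/2$ is treated separately below. Constants $c,C$ and implied constants depend only on $\kappa$. Any pulse can be inverted exactly by reversing its time order and its sign. The basic step produces a long hop in a time proportional to its length.

**(A)** *If $v=(a,\pm1)$ or $(\pm1,a)$ and $|z|\le c$, there is a pulse of duration at most $C|v|$ with propagator $1-i(zW_v+{\rm h.c.})+O(|z|^2)$.*

By lattice symmetry we may take $v=(a,1)$, and $a=0$ is trivial. Write $U=e^{ix}$, so that $Vg(x)V^\dagger=g(x-2\pi\phi)$. Define

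$$S(\vartheta)=e^{ib\cos(x-\vartheta+\pi\phi)},\qquad b=\frac{a}{2\sin\pi\phi}.$$

Then $S^\dagger VS=e^{-ia\sin(\vartheta-x)}V$. As a function of $\vartheta$, $S$ solves a Schrödinger equation with pure $x$-hopping of amplitude $|b|/2$.

The pulse has three parts. First apply $S(0)$. Next let $\vartheta$ run from $0$ to $2\pi$ with this $x$-hopping and with the $y$-hopping $\mu z'e^{ia\vartheta}V+{\rm h.c.}$ Finally apply $S(0)^\dagger$. Here $z'=ze^{-i\pi\phi a}$ and $\mu=1/[2\pi\mathcal J_a(a)]$, with $\mathcal J_a$ the Bessel function. The propagator is the time-ordered exponential generated by

$$\mu z'\,e^{iax}\,e^{ia\psi(\vartheta-x)}\,V+{\rm h.c.},\qquad\psi(u)=u-\sin u. \tag{7}$$

By Bessel's integral, its first-order term is $-i(zW_v+{\rm h.c.})$. Put $\lambda=|a|^{1/3}$. The quantity $\lambda\mathcal J_a(a)$ is positive and has a positive limit as $|a|\to\infty$ [14]. So $\mu\le C\lambda$, and the pulse fits in a time $C|a|$.

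The middle part amounts to one Bloch period in a uniform electric field perpendicular to $v$. Field-assisted tunneling with Bessel amplitudes is well known [15]. What we need is a remainder that is uniform in $a$, although the generator (7) has norm of order $\lambda|z|$.

The $k$th Dyson term is a sum of $2^k$ products of a power of $V$ with a function of $x$. Each function has modulus $(\mu|z|/\lambda)^k|I_k(2\pi)|$, where

$$I_0=1,\qquad I_k(\vartheta)=\int_0^\vartheta\lambda e^{\pm i\lambda^3\psi(\vartheta'-x_k)}I_{k-1}(\vartheta')\,d\vartheta'$$

for some signs and real shifts $x_k$. With $w=1/(1+\lambda^2\psi')$, we have the identity

$$\lambda e^{\pm i\lambda^3\psi}=\big(\mp iw\,e^{\pm i\lambda^3\psi}\big)'+(\lambda w\pm iw')\,e^{\pm i\lambda^3\psi}.$$

Over one period, $0<w\le1$, $\int|w'|\le2$, and $\int\lambda w=2\pi\lambda/\sqrt{1+2\lambda^2}\le\sqrt2\,\pi$. Integrating by parts, we find that $m_k=\sup|I_k|$ satisfies

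$$m_k\le(4+\sqrt2\,\pi)\,m_{k-1}+\sqrt2\,\pi\,m_{k-2},\qquad m_0=1,\quad m_{-1}=0.$$

Hence $m_k\le9^k$. The $k$th Dyson term is therefore at most $(C|z|)^k$, which proves (A).

Other directions are reached by group commutators, as is usual in quantum control [16]. For $v=(m,n)$ define $N(v)=\max(\langle2\phi m\rangle,\langle2\phi n\rangle)$, which obeys the triangle inequality. Call $v$ *good* if $N(v)\ge\kappa/4$.

**(B)** *For good $v$ and bounded $z$, the unitary $\exp[-i(zW_v+{\rm h.c.})]$ can be realized with error $\delta<1$ in a time $C\delta^{-2}|v|$.*

Write $v=u+u'$ with $u=(m-\alpha,\alpha')$, $u'=(\alpha,n-\alpha')$ and $\alpha,\alpha'=\pm1$. Then $u\wedge u'=mn-\alpha'm-\alpha n$. Flipping one sign changes $\phi\,u\wedge u'$ by $\pm2\phi m$ or $\pm2\phi n$. So for some choice of signs $|\sin(\pi\phi\,u\wedge u')|\ge\kappa/4$.

Let $G,G'$ be the pulses from (A) for $h=tzW_u+{\rm h.c.}$ and $h'=tW_{u'}+{\rm h.c.}$ Then $GG'G^{-1}G'^{-1}=1-[h,h']+O(t^3)$. Follow this by the same sequence with $z\to iz$ and $W_{u'}\to-iW_{u'}$. The terms in $W_{\pm(u-u')}$ cancel, leaving

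$$1-4it^2\sin(\pi\phi\,u\wedge u')\,(zW_v+{\rm h.c.})+O(t^3).$$

Rescale $z$, take $t=k^{-1/2}$ and repeat $k$ times. The total error is $O(k^{-1/2})$, which proves (B).

We say that a Hermitian operator $h$ with $\|h\|\le C$ has *cost* $\mathcal L$ if, for all $\delta>0$ and $|t|\le1$, the unitary $e^{-ith}$ can be realized with error $\delta$ in a time $C_\delta\mathcal L$. Here $C_\delta$ depends only on $\delta$ and $\kappa$. Additive constants in $h$ are ignored, since they only shift quasienergies. A general operator has cost $\mathcal L$ if its Hermitian and anti-Hermitian parts do. The Trotter and group-commutator formulas show that a bounded number of commutators and linear combinations, with bounded coefficients, preserves cost.

Suppose that $h$ has cost $\mathcal L$ and a band isolated by gaps of size at least $c$. Approximating $e^{-ith}$, with $t\|h\|$ of order one and below $\pi/2$, to a small fixed error gives a Floquet band with the same density and Chern number, and with

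$$\Delta\ge c/\mathcal L. \tag{8}$$

It remains to find such an $h$ of cost $\sqrt{|\sigma|/r}$. Replacing a band by its complement, we may assume $\rho=r\le1/2$.

Hopping on a sublattice multiplies Chern numbers by its index, an idea familiar from static models [17]. Let $a=\lfloor\sqrt{|\sigma|}\rfloor$ and write $\sigma=aa'+a''$ with $0\le a''<a$. Set

$$v_1=(a,1),\qquad v_2=(-a'',a').$$

Then $v_1\wedge v_2=\sigma$ and $|v_j|\le C\sqrt{|\sigma|}$. Since $N(v_1)\ge\kappa$, we can arrange $N(v_2)\ge\kappa/2$ by adding $v_1$ to $v_2$ if necessary. By (B), both $W_{v_j}$ have cost $\sqrt{|\sigma|}$. By Eq. (1), they commute like translations at flux $\rho$. Substituting them for the generators at flux $\rho$ preserves densities and multiplies Chern numbers by $v_1\wedge v_2=\sigma$. So we need a band of density $\rho$ and Chern number $1$ at flux $\rho$.

Consider first $\rho\in[\rho_0,1/2]$, where $\rho_0>0$ is a constant fixed later. For $\theta$ in this interval let $P_\theta$ be the Powers–Rieffel projection. The Fourier series of $P_\theta-\theta$ has no central term, that is, no term $W_k$ with $\theta k\in\mathbb Z^2$. For irrational $\theta$ this is immediate. For rational $\theta$ it holds because $P_\theta$ has constant rank over the Brillouin zone. Truncating the series gives a Hermitian polynomial in noncentral $W_k$, as close to $P_\theta-\theta$ as we wish.

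Each noncentral $W_k$ is a nested commutator of the generators and their adjoints. Indeed, suppose $\theta k_1\notin\mathbb Z$, the other case being symmetric. Move from $(0,1)$ to $(k_1,1)$ and then to $(k_1,k_2)$ in unit steps. The steps carry the nonzero factors $\pm2i\sin\pi\theta$ and $\pm2i\sin\pi\theta k_1$.

For all $\rho$ near $\theta$, the same polynomial therefore has cost $\sqrt{|\sigma|}$ and an isolated band of density $\rho$ and Chern number $1$. Finitely many such neighborhoods cover $[\rho_0,1/2]$, so Eq. (8) proves Eq. (2) in this range.

This argument also settles $\phi=1/2$. There $\rho=1/2$ and $\sigma$ is odd, so each $v_j$ has an odd component. Then $u\wedge u'$ is odd, and the proof of (B) applies.

For small $\rho$ we trap a single Landau level in a narrow well. The well must have bounded depth, or its spectrum would wrap around the quasienergy zone. Its cost must also be only linear in its inverse width. A nested pulse sequence, modeled on concatenated dynamical decoupling [18], achieves both.

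**(C)** *Let $N(v)\ge\kappa/2$ and write $W_v=e^{iy}$. For each $L\ge0$ there are a number $R\ge3^L$ and a smooth $2\pi$-periodic function $A(y)$ of cost $R|v|$, with $0\le A\le4$ and $|A'|\le CR$, such that for $|y|\le\pi$*

$$A(y)\ge c\min\{1,(Ry)^2\},\qquad\big|A(y)-\tfrac12(Ry)^2\big|\le C(Ry)^4+\eta. \tag{9}$$

*Here $\eta=[\cos(\kappa/4)]^{L+1}$, and $R$ grows by a bounded factor when $L$ increases by one.*

Choose $Y=U$ or $V$ so that $Ye^{iy}Y^\dagger=e^{i(y+s)}$ with $s=\pi\nu$ and $\langle\nu\rangle=N(v)$. Put $n_0=1$, and choose $n_{j+1}\in\{3n_j,3n_j+1\}$ with $\langle n_{j+1}\nu\rangle\ge\kappa/4$. This is possible because $\langle\nu\rangle\ge\kappa/2$. Every $n_jv$ is then good, and $|\sin n_js|\ge\kappa/2$. Consequently the equation

$$g_j(y)-g_j(y+s)=\sin n_jy$$

has a solution $g_j=z_jW_{n_jv}+{\rm h.c.}$ with $|z_j|\le C$. Let $S_j=e^{ig_j}$, and define

$$G_{-1}(t)=e^{-it(Y+Y^\dagger)},\qquad G_j(t)=S_jG_{j-1}(\tfrac t2)S_j^{-2}G_{j-1}(\tfrac t2)S_j .$$

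Then $G_L(t)$ is a product of $2^{L+1}$ exponentials of conjugates of $Y+Y^\dagger$, each of strength $t/2^{L+1}$. Averaging the conjugations by $S_j^{\pm1}$ multiplies the coefficient of $Y$ by $\cos(\sin n_jy)$. Hence, uniformly in $L$,

$$G_L(t)=1-it\,[f(y)Y+{\rm h.c.}]+O(t^2),\qquad f(y)=\prod_{j=0}^L\cos(\sin n_jy).$$

Now realize $S_j$ by (B), with error $\delta/(L+1-j)^2$, and use exact inverses. The product structure is preserved, and the first-order generator changes by only $O(\delta)$. The gates $S_j^{\pm1}$ occur $4\cdot2^{L-j}$ times, and $n_j\le3^{j-L}n_L$. The total duration is therefore at most

$$C\delta^{-2}n_L|v|\sum_{j\le L}(2/3)^{L-j}(L+1-j)^4\le C\delta^{-2}n_L|v| .$$

Repeating $G_L(t/k)$ a large fixed number $k$ of times, and doing the same with $iY$ in place of $Y$, shows that $fY$ has cost $n_L|v|$. So does $[fY,Y^\dagger]=f(y)-f(y-s)$. We take

$$A(y)=2-\cos y-f(y)+f(y-s),\qquad R^2=1+\sum_{j=0}^Ln_j^2,$$

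so that $n_L\le R\le2n_L$. The bounds on $A$ and $A'$ are immediate.

To check Eq. (9), note first that $2-\cos y-f(y)=\frac12(Ry)^2+O((Ry)^4)$. If $n_L|y|\le\kappa/4$, then $|\sin n_j(y-s)|\ge\kappa/4$ for all $j$, so $0\le f(y-s)\le\eta$. Otherwise $0\le f(y-s)\le1\le C(Ry)^4$. This gives the second inequality.

For the first, the term $1-\cos y$ suffices when $|y|\ge\pi/2$. When $|y|<\pi/2$, take the largest $j\le L$ with $n_j|y|\le\pi/2$. Either $j=L$ or $n_j|y|>\pi/8$. In both cases $1-f(y)\ge1-\cos(\sin n_jy)\ge c\min\{1,(Ry)^2\}$. This proves (C).

Two such wells, in conjugate variables, form a harmonic oscillator. We follow the localization method of Simon [19], checking uniformity in the widths.

**(D)** *Let $e^{ix},e^{ip}$ be generators at flux $\rho$. Let $A_1,A_2$ be smooth periodic functions satisfying Eq. (9) with $R_1,R_2\ge1$, and put $\omega=2\pi\rho R_1R_2$. There is $\omega_0>0$ such that, if $\omega\le\omega_0$ and $\eta\le\omega/100$, then $h=A_1(x)+A_2(p)$ has no spectrum in $[2\omega/3,4\omega/3]$. The band below this gap has density $\rho$ and Chern number $1$.*

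Represent $e^{ip}$ as a shift on a chain, with $x=x_0+2\pi\rho k$ at site $k$. Averaging over $x_0$ gives ${\rm Tr}$. The wells $x\in2\pi\mathbb Z$ have density $\rho$ per site. Measure $x$ from the nearest well, and put $X=R_1x/\sqrt\omega$ and $K=R_2p/\sqrt\omega$. These variables are canonically conjugate. In $X$, the lattice spacing is $d=\sqrt\omega/R_2\le\sqrt\omega$, and the wells are at least $2\pi/\sqrt\omega$ apart.

For a lower bound on the number of states, use

$$A_2(p)\le R_2^2(1-\cos p)+CR_2^4(1-\cos p)^2+\eta .$$

The right side has hopping range two. In each well place a fixed smooth, compactly supported function of $X$ whose energy for $\frac12(X^2+K^2)$ is below $0.55$. Convergence of Riemann sums shows that, for small $\omega$, these mutually decoupled states have energy below $0.6\,\omega$. So the density of states below $0.6\,\omega$ is at least $\rho$.

For the opposite bound, fix a smooth even function $M(X)\le X^2/2$ that is nondecreasing in $|X|$, equals $X^2/2$ for $|X|\le1$, and is constant for $|X|\ge2$. Put $M_\ell(X)=\ell^2M(X/\ell)$. For fixed large $\ell$ and small $\omega$, Eq. (9) gives

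$$h/\omega\ge M_\ell(X)+M_\ell(K)-1/25 .$$

Take a partition $\sum\chi_i^2=1$ varying on the scale $\ell$. It consists of one function supported in $|X|\le\ell$ for each well, and one further function supported in $|X|\ge\ell/2$. The hopping amplitudes $b_n$ of $M_\ell(K)$ obey $\sum|b_n|(nd)^2\le C$, because this sum is a Riemann sum for the integral of the absolute Fourier transform of $M''$. Localizing with the $\chi_i$ therefore costs at most

$$\tfrac12\sum_n|b_n|(nd)^2\,\sup\sum_i(\chi_i')^2=O(\ell^{-2}).$$

On the outer piece the energy is at least $\ell^2/8$. In each well the operator is $X^2/2+M_\ell(K)$, a Schrödinger operator on the $K$-circle. Neumann conditions at $K=\pm\ell$ bound it below by an oscillator on $[-\ell,\ell]$, together with an operator that is at least $\ell^2/2$. The second eigenvalue of that oscillator tends to $3/2$ as $\ell\to\infty$. Thus $h\ge1.4\,\omega$ on vectors obeying one linear constraint per well.

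By the min–max principle, the integrated density of states equals $\rho$ between $0.6\,\omega$ and $1.4\,\omega$. The trace is faithful, so this interval is a gap. The estimates persist at nearby flux, so Eq. (1) gives Chern number $1$. This proves (D).

We can now finish the proof of Eq. (2). Apply (C) to $v_1$ and $v_2$, each time with the largest $L$ for which $R_j^2\le\omega_0/(2\pi\rho)$. Then $c\,\omega_0\le\omega\le\omega_0$, while $\eta\to0$ as $\rho\to0$. We fix $\rho_0$ so that (D) applies whenever $\rho\le\rho_0$. The operator $A_1+A_2$ has norm at most $8$ and cost $\sqrt{|\sigma|/\rho}$. Its lowest band has density $\rho$, Chern number $\sigma$ and a gap of at least $c$. Equation (8) gives the lower bound in Eq. (2).

We turn to the two wings in Eq. (4). Take $\kappa$ to be a lower bound for $\langle4\phi\rangle/2$, so that $\langle2\phi\rangle\ge\kappa$, and build $v_1,v_2$ for $\sigma=q/2$. Since $N(2v_1)\ge2\kappa$, we can arrange $N(2v_2)\ge\kappa$, which implies $N(v_2)\ge\kappa/2$. The operators $W_{v_j}$ now have flux $\frac12+\epsilon$.

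Fix $\delta$ much smaller than $c\,\omega_0$. Truncating the Powers–Rieffel projection at flux $1/2$, or its complement, gives a polynomial $h_0$ of cost $\sqrt\sigma$. It contains no term that is even in both generators. For small $|\epsilon|$ its upper spectral projection $\Pi$ has density $\frac12+|\epsilon|$, and $\|h_0-\Pi+\frac12\|\le\delta$.

Next build $h_1=A_1+A_2$ as above from $W_{2v_1}$ and $W_{2v_2}$, which have flux $4\epsilon$. Its cost is $\sqrt{\sigma/|\epsilon|}$. By (D), with the generators exchanged if $\epsilon<0$, its lowest band $P_0$ has density $4|\epsilon|$.

Conjugation by $W_{v_j}$ shifts the arguments of $A_1,A_2$ by $O(\epsilon)$ modulo $2\pi$, and $|A_j'|\le C|\epsilon|^{-1/2}$. Hence $[h_0,h_1]$ tends to zero with $\epsilon$, and by the contour integral for $\Pi$ so does $[\Pi,h_1]$. Thus $h_1$ is within $o(1)$ of

$$h_1'=\Pi h_1\Pi+(1-\Pi)h_1(1-\Pi).$$

The lowest band $P_0'$ of $h_1'$ commutes with $\Pi$, and $\|P_0'-P_0\|=o(1)$.

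The Hamiltonian $h=-h_0-h_1/16$ is within $\delta+o(1)$ of $\frac12-\Pi-h_1'/16$. The latter has spectrum in $[-1,-\frac12]$ on the range of $\Pi$, and in $[0,\frac12]$ on its complement. At the top of the first interval sits the band $\Pi P_0'$, isolated by at least $\omega/24-o(1)$. Since $P_0$ contains only terms even in both generators, ${\rm Tr}\,h_0P_0=0$. It follows that

$${\rm Tr}\,\Pi P_0'=2|\epsilon|\,[1+O(\delta)+o(1)].$$

These estimates remain valid if we hold the coefficients of $h$ fixed and reduce $\epsilon$ continuously to $\epsilon/2$. By Eq. (1), the density has the form $k\epsilon+k'/2$ with constant integers $k,k'$. Comparing the two endpoints forces it to equal $2|\epsilon|$.

The two gaps bordering this band therefore lie at densities $\frac12\pm\epsilon$, with Chern numbers $\pm\sigma$ in the original lattice. The cost of $h$ is $|\phi-\phi_c|^{-1/2}$, so Eq. (8) proves Eq. (4).

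We finally return to the nest of Ref. [4]. Its flux intervals are $[\frac13,\frac25]$, $[\frac4{11},\frac7{19}]$, $[\frac{15}{41},\frac{26}{71}],\dots$, and its Chern numbers are $\sigma_l=4,15,56,\dots$, with $\sigma_{l+1}=4\sigma_l-\sigma_{l-1}$. Throughout the nest $\langle4\phi\rangle\ge1/3$. The ends of the $l$th interval are Farey neighbors of its center and have denominators of order $\sigma_l$. So $|\epsilon|=O(\sigma_l^{-1})$ on the interval, and $|\phi-\phi_c|\asymp\sigma_l^{-2}$ at its ends. For large $l$, Eqs. (2) and (4) give

$$\Delta^*\asymp J\zeta^{l/2}\quad\text{(one wing)},\qquad\Delta^{**}\asymp J\zeta^{\,l}\quad\text{(both wings, at the ends)}. \tag{10}$$

The optimal energy scaling ratio is thus exactly $2+\sqrt3\approx3.73$ for the pair of wings, and $\sqrt{2+\sqrt3}\approx1.93$ for a single wing. The undriven ratio found numerically in Ref. [4] is about $10$.

A similar law holds for every self-similar nest of Ref. [6], central or not. A sub-image bounded by fluxes with denominators $q_L,q_R$ has density between $1/q_L$ and $1/q_R$, and Chern number $\pm(q_L-q_R)$. These integers all grow by a common ratio $\lambda_*$ per level. By Eq. (2), the best gap for a band with those quantum numbers is of order $J\lambda_*^{-l}$.

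In summary, the amplification available from periodic driving is fixed, up to a constant, by the density and the Chern number alone. Under optimal driving, the energy scale of the nested butterflies follows the same irrational number as their topology. Our drives are tailored to the flux and the label, the analysis is for noninteracting particles, and the constant $c$ has not been optimized. Finding the best constant, and simpler protocols that approach it, remains open.

---

[1] D. R. Hofstadter, Phys. Rev. B **14**, 2239 (1976).

[2] D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[3] I. Dana, Y. Avron and J. Zak, J. Phys. C **18**, L679 (1985).

[4] I. I. Satija, *Hidden Quasicrystal in Hofstadter Butterfly*, arXiv:1405.0263.

[5] M. Lababidi, I. I. Satija and E. Zhao, Phys. Rev. Lett. **112**, 026805 (2014).

[6] I. I. Satija and M. Wilkinson, arXiv:1908.08470.

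[7] H. Koch and S. Kocić, arXiv:1911.09172.

[8] L. Zhou, H. Wang, D. Y. H. Ho and J. Gong, arXiv:1404.7248; T.-S. Xiong, J. Gong and J.-H. An, arXiv:1601.04437; S. Zhang and J. Gong, arXiv:1910.09125; S. Wan, Z. Li and B. Song, arXiv:2606.02489.

[9] L. Zhou and J. Gong, arXiv:1804.06407.

[10] Y. Onishi and L. Fu, arXiv:2306.00078.

[11] P. He, J.-T. Wang, J. Gong and H.-T. Ding, arXiv:2602.00569; A. Raj, J. Mitscherling and B. Trauzettel, arXiv:2608.13649.

[12] P. Středa, J. Phys. C **15**, L717 (1982); J. Bellissard, Commun. Math. Phys. **160**, 599 (1994); J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[13] M. A. Rieffel, Pacific J. Math. **93**, 415 (1981); A. Connes, C. R. Acad. Sci. Paris A **290**, 599 (1980).

[14] NIST Digital Library of Mathematical Functions, §10.19(iii) and §10.21(i).

[15] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986). For lattice electrons in crossed fields, see A. R. Kolovsky, I. Chesnokov and G. Mantica, arXiv:1205.0862.

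[16] S. Lloyd, Phys. Rev. Lett. **75**, 346 (1995).

[17] S. Yang, Z.-C. Gu, K. Sun and S. Das Sarma, Phys. Rev. B **86**, 241112 (2012); D. Sticlet and F. Piéchon, Phys. Rev. B **87**, 115402 (2013).

[18] K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).

[19] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
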